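# Sharp Query Complexity of Private Search with Noisy Threshold and Hyperplane Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner locates a uniformly distributed target to accuracy $\epsilon$ by adaptive queries with noisy binary answers. An eavesdropper sees the queries but not the answers, and must be unable to locate the target to accuracy $\delta$ with probability above $1/L$. The number of queries needed was known only up to noise-dependent constant factors.

We determine the leading constants. On an interval, with error probability $1/M$, the query complexity is asymptotic to
$$\frac{\log(1/(L\delta))}{C}+L\left(\frac{\log(\delta/\epsilon)}{C}+\frac{2\log M}{C_1}\right)$$
whenever $\log M$ is of smaller order than this expression. Here $C$ is the capacity and $C_1$ is Burnashev's exponent.

In $d$ dimensions, with small fixed $\delta$ and hyperplane queries from the best finite set of directions, the complexity is asymptotic to $m\log(1/\epsilon)/C$, where $m$ is the least integer with $\binom md\ge L$. This beats coordinate queries, even without noise, by a factor that approaches $e$ for large $L$ and $d$. The converse rests on Nadel's vanishing theorem.

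## I. Introduction

An efficient search places its queries ever closer to the target, so anyone who watches the queries learns where the target is. To prevent this, the learner must spend queries on decoys. We ask exactly how many are needed when the answers are noisy, and how many can be saved in several dimensions, where one hyperplane can serve many decoys at once.

### A. Literature Review

Tsitsiklis, Xu and Xu [1] introduced private sequential learning and the idea of replicating one search in $L$ subintervals. Xu [2] proved replication optimal to first order without noise, gave a lower bound for linear queries in higher dimensions, and raised the noisy problem.

The closest work is by Xu, Xu and Yang [3]. They divide the search into an unprotected coarse phase and a replicated fine phase, and show that the noiseless complexity is $\log_2\frac1{L\delta}+L\log_2\frac\delta\epsilon+O(L)$. With noise, their bounds match up to factors that depend on the noise level. In $d$ dimensions they treat noiseless coordinate queries, for which the coefficient of $\log_2(1/\epsilon)$ is about $dL^{1/d}$. Sun and Zhou [4] give achievability bounds in a different model, where arbitrary subsets can be queried and replication costs no extra queries. We know of no earlier sharp constant for noisy threshold queries or for oblique hyperplanes.

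Without privacy, querying the posterior median goes back to [5], [6], and is an instance of posterior matching [7]. Following it by a second search over a short list of candidates is a known device [8]. We also use the confirmation phase of Yamamoto and Itoh [9], which attains the exponent of Burnashev [10].

### B. Our Contributions

1. For threshold queries we replace the constant-factor bounds of [3] by an asymptotic formula (Theorem 1). The strategy $thinPM$ discards decoys when a search has to be repeated, which lets a fixed budget reach the variable-length exponent $C_1$.
2. For hyperplane queries we find the optimal constant over all finite sets of directions, for every $d$ and $L$ (Theorem 2). The strategy $arrPM$ hides the target among the vertices of a hyperplane arrangement.
3. For completely unrestricted directions we show that the order $L^{1/d}\log(1/\epsilon)$ is still necessary (Theorem 3).

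### C. Notations

Logarithms are natural and $\|\cdot\|$ is the maximum norm. The noise level $p\in(0,1/2)$ and the dimension $d$ are fixed, and $\bar p=1-p$. With $D(\cdot\|\cdot)$ the binary Kullback–Leibler divergence, put $C=D(p\|1/2)$ and $C_1=D(p\|\bar p)$. A *flat* is a nonempty affine subspace.

## II. Problem Setup

The target $\theta$ is uniform on $[0,1)^d$, and $\mathcal A$ is a set of unit vectors. At time $t$ the learner chooses $v_t\in\mathcal A$ and $c_t\in\mathbb R$, using past answers and a private random seed. It receives
$$Y_t=\mathbf 1(\langle v_t,\theta\rangle\ge c_t)\oplus Z_t,$$
where the $Z_t$ are i.i.d. Bernoulli$(p)$. After at most $n$ queries it outputs $\hat\theta$. The eavesdropper knows the strategy and sees the sequence of queries.

**Definition 1.** Let $L\ge2$ be an integer. A strategy is *private* if every estimate $\tilde\theta$ computed from the queries satisfies $\mathbb P(\|\tilde\theta-\theta\|\le\delta/2)\le1/L$. It is *accurate* if $\mathbb P(\|\hat\theta-\theta\|>\epsilon/2)\le1/M$. The least $n$ for which a private and accurate strategy exists is $N_{\mathcal A}$.

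For $d=1$ we call this number $N_{\rm whp}$. We write $N_{\rm avg}$ when accuracy is replaced by $\mathbb E|\hat\theta-\theta|\le\epsilon/2$. These are the two criteria of [3].

Both strategies use the following subroutine on an interval $I$.

**Procedure $\mathrm{PM}(I,r,\mu)$.** Start from the uniform prior on $I$ and query the posterior median $r$ times. These queries cut $I$ into at most $r+1$ pieces. Select the piece containing the target, with error probability at most $e^{-\mu}$, by $O(\log r+\mu)$ further queries at the endpoints of the pieces (Fact 1). Return that piece.

**Lemma 1.**

(i) If the target is uniform on $I$, the first $r$ answers are independent fair bits. Given all answers and that the returned piece contains the target, the target is uniform on that piece.

(ii) Fix $\eta>0$. For every target in $I$ and every $r\ge(1+\eta)\beta/C$, the piece containing the target has length at most $|I|e^{-\beta}$, except with probability $e^{-\Omega_\eta(r)}$.

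(iii) For $\beta\ge0$ and $\mu\ge1$ there is a procedure $\mathrm{Search}(I,\beta,\mu)$ using at most $(1+\eta)\beta/C+O_\eta(\mu)$ queries. For every target in $I$, with probability at least $1-e^{-\mu}$, it returns an interval of length at most $|I|e^{-\beta}$ containing the target.

*Proof.* See Appendix C.

## III. Proposed Search Strategies and Main Results

Table I summarizes the leading terms.

| Queries | Previous result [3] | This paper |
|---|---|---|
| Noisy thresholds | $\Theta_p\big(L\log\frac{M\delta}\epsilon+\log\frac1\epsilon\big)$ | $N^*$ of Theorem 1 |
| Finitely many directions | about $dL^{1/d}\log_2\frac1\epsilon$ (coordinates, no noise) | $\min\{m:\binom md\ge L\}\,\frac1C\log\frac1\epsilon$ |
| All directions | not treated | $\Theta_{p,d}\big(L^{1/d}\log\frac1\epsilon\big)$ |

*Table I: Query complexity of private search.*

### A. Thinned Posterior Matching

Let $d=1$ and put $a=\log\frac1{L\delta}$ and $b=\log\frac\delta\epsilon$. We describe the strategy for large $L$. The simpler version for bounded $L$ is in Appendix A-B.

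Fix $\eta\in(0,1/4)$ and $R=\lceil1/\eta\rceil$. Let $J$ be the largest integer with $R^J\le\eta L$. Let $K$ be the least multiple of $R^J$ that is at least $(1+\eta)L$, and put $K_j=K/R^j$. Then $K\le(1+2\eta)L$ and $2\le K_J\le2R/\eta$. Put $\mu=\log(4M)$ for the high-probability criterion and $\mu=\log(8/\epsilon)$ for the mean criterion.

The learner first finds a window containing $\theta$ and rescales it to $[0,1)$. Let $x$ be the rescaled target. To make the copies of a search exactly symmetric, we work on the circle $\mathbb T=\mathbb R/2\mathbb Z$ with
$$g_x(q)=\mathbf 1\big(x-q\in[0,1)\bmod 2\big).$$
For $q\in[0,1)$ this equals $\mathbf 1(x\ge q)$, and $g_x(q+1)=1-g_x(q)$. The threshold $q\bmod1$ therefore yields a noisy sample of $g_x(q)$ for every $q\in\mathbb T$.

**Algorithm 1 ($thinPM$).**

1. Divide $[0,1)$ into $G=\lfloor1/(K\delta)\rfloor$ windows of length $w\in[K\delta,2K\delta]$. Find the window of $\theta$ by running $\mathrm{Search}([0,1),\log 2G,\mu)$ for its midpoint. A threshold query about this midpoint is a threshold query about $\theta$ at a multiple of $w$.

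2. For $j=0,\dots,J$, make the following *attempt*, stopping at the first one accepted. Put $h=1/K_j$, $b_j=b+\log(2R^j)$, $\beta=\sqrt{b_j}$, $B=\lceil\beta\rceil+2$ and $r=\lceil(1+\eta)\beta/C\rceil$.

   - *Sweep.* Draw $U$ uniformly from $\mathbb T$. The points $U+h\mathbb Z$ cut $\mathbb T$ into $2K_j$ arcs. Ask each of the $K_j$ corresponding thresholds $\lceil\beta\rceil$ times, in increasing order. Let $I_0$ be a maximum-likelihood arc, with ties broken uniformly at random.
   - *Refine.* For $i=1,\dots,B$ let $I_i=\mathrm{PM}(I_{i-1},r,\sqrt\beta)$. Call this block $i$.
   - *Confirm* (high-probability criterion only). Sample each endpoint of $I_B=[u,v)$ a total of $r'=\lceil(1+\eta)\mu/C_1\rceil$ times.
   - *Replicate.* In the last two steps, obtain each sample at $q$ by asking all $K_j$ thresholds $q+h\mathbb Z\bmod 1$ in increasing order, and use only the answer for $q$.
   - *Accept* if the following hold.
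     - (a) $|I_i|\le e^{-\beta}|I_{i-1}|$ for every $i$.
     - (b) In every block, each symbol occurs at least $r/2-r^{2/3}$ times among the first $r$ samples.
     - (c) If confirmation was run, at most $p'r'$ samples at $u$ are 0 and at most $p'r'$ samples at $v$ are 1. Here $p'\in(p,1/2)$ is fixed with $D(p'\|\bar p)\ge C_1/(1+\eta)$.

3. On acceptance, let $y\in\mathbb T$ be the midpoint of $I_B$. Estimate $x$ by the point of $[0,1]\subset\mathbb T$ nearest to $y$ for the high-probability criterion, and by $y\bmod1$ for the mean criterion.

4. If all attempts are rejected, run $\mathrm{Search}([0,1),\log(4w/\epsilon),\mu)$ for $x$ without replication, and use the midpoint.

**Theorem 1.** Let $d=1$ and $\delta\le1/(2L)$. Let $\delta/\epsilon\to\infty$ and $M\to\infty$, with $L\ge2$ varying arbitrarily. Put
$$N^*=\frac{\log(1/(L\delta))}{C}+L\left(\frac{\log(\delta/\epsilon)}{C}+\frac{2\log M}{C_1}\right).$$

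(a) $N_{\rm whp}\ge(1-o(1))N^*$ and $N_{\rm avg}\ge(1-o(1))L\log(\delta/\epsilon)/C$.

(b) If $\log M=o(N^*)$, then $N_{\rm whp}=(1+o(1))N^*$.

(c) If $\log(1/\epsilon)=o(L\log(\delta/\epsilon))$, then $N_{\rm avg}=(1+o(1))L\log(\delta/\epsilon)/C$.

*Proof.* See Appendix A-B.

**Remark 1.** The hypothesis of (b) always holds when $L\to\infty$. For fixed $L$ it says that $\log M=o(\log(1/\epsilon))$. The budget holds for every realization of the noise, and the privacy constraint is met without relaxation.

### B. Arrangement Posterior Matching

Let $m$ be the least integer with $\binom md\ge L$. Take unit vectors $v_1,\dots,v_m$, any $d$ of which are linearly independent. Let $A$ be the matrix with these rows, and $A_S$ its submatrix on a set $S$ of $d$ rows. Generic hyperplanes with these normals meet in $\binom md$ vertices, as in the standard example for the joints problem [11]. The learner arranges for $\theta$ to be a random one of them.

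**Algorithm 2 ($arrPM$).** Fix small $\rho,\sigma>0$.

1. With probability $1/(2M)$, ask nothing and stop.
2. Use a fixed nonadaptive list of queries to obtain $\theta'\in[0,1]^d$ with $\mathbb P(\|\theta'-\theta\|>\sigma)\le\sigma$.
3. Secretly draw a uniform $d$-subset $S$ of $\{1,\dots,m\}$ and a uniform $g\in[-\rho,\rho]^m$. Define
$$c_j=\langle v_j,\theta\rangle\quad(j\in S),\qquad c_j=g_j+\langle v_j,\theta'-A_S^{-1}g_S\rangle\quad(j\notin S).$$
4. For each $j$, run Search for $c_j$ in direction $v_j$, on a fixed interval containing all its possible values. Take $\mu=\log(2dM)$ and $\beta=\log(1/\epsilon)$ plus a large constant. For $j\notin S$, submit the queries but replace their answers by simulated noisy answers about the known value $c_j$.
5. Output $A_S^{-1}\hat c_S$, where $\hat c_j$ is the midpoint returned for $c_j$.

**Theorem 2.** Fix $d\ge1$, $L\ge2$ and $M>L$, and let $m$ be the least integer with $\binom md\ge L$.

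(a) For every finite $\mathcal A$ and every $\delta>0$,
$$\liminf_{\epsilon\to0}\frac{N_{\mathcal A}}{\log(1/\epsilon)}\ge\frac mC.$$

(b) Suppose $\mathcal A$ contains $m$ vectors, any $d$ of which are independent. Then for all sufficiently small $\delta>0$,
$$\limsup_{\epsilon\to0}\frac{N_{\mathcal A}}{\log(1/\epsilon)}\le\frac mC.$$

*Proof.* See Appendix A-C.

**Remark 2.** The theorem and its proof also hold for $p=0$, with $C=\log2$ and bisection in place of Search.

**Remark 3.** We have $(d!L)^{1/d}\le m\le(d!L)^{1/d}+d$. For coordinate queries, the proof of (a) gives the lower bound with $m$ replaced by
$$\kappa=\min\Big\{\sum_{i=1}^d k_i:\ k_i\in\mathbb N,\ \prod_i k_i\ge L\Big\}\ge dL^{1/d}.$$
As $L\to\infty$, the ratio $\kappa/m$ tends to $d/(d!)^{1/d}$, which tends to $e$ as $d$ grows.

### C. Unrestricted Directions

**Theorem 3.** Let $\mathcal A$ be the whole unit sphere. Fix $L\ge2$, $M>L$ and $\delta>0$. For all sufficiently small $\epsilon$,
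$$N_{\mathcal A}\ge\frac{L^{1/d}\log(1/\epsilon)}{90\log(\bar p/p)}.$$

*Proof.* See Appendix A-D.

**Remark 4.** Together with Theorem 2(b), this determines the order for small $\delta$. It does not determine the constant when directions may become nearly dependent as $\epsilon\to0$.

## IV. Numerical Examples

For $p=0.1$ we have $C\approx0.368$ and $C_1\approx1.758$. In the formula for $N^*$, halving $\epsilon$ costs about $1.88L$ queries, and halving the error probability costs about $0.79L$.

Table II lists the coefficient of $\log(1/\epsilon)/C$ in several dimensions. The entries are computed from the formulas above.

| $d$ | $L$ | No privacy | Coordinate lower bound $\kappa$ | Optimum $m$ |
|---|---|---|---|---|
| 2 | $10^2$ | 2 | 20 | 15 |
| 3 | $10^3$ | 3 | 30 | 20 |
| 10 | $10^3$ | 10 | 20 | 14 |
| 10 | $10^6$ | 10 | 40 | 23 |
| 50 | $10^6$ | 50 | 70 | 55 |

*Table II: Coordinate and oblique queries.*

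## V. Conclusion

On an interval, each of the $L$ copies costs a search at capacity plus two confirmations at Burnashev's exponent. In $d$ dimensions, $m$ one-dimensional searches hide the target among $\binom md$ points, and no finite set of directions does better. We have not determined the constants outside the hypotheses of Theorem 1, notably for fixed $L$ with the mean criterion or with exponentially small error. We also do not know whether Theorem 2(a) holds for unrestricted directions.

## Appendix A: Proof of the Theorems

### A. Overview of the proof

Each converse shows that an accurate learner leaves a recognizable pattern of queries around the target. The eavesdropper lists the places showing this pattern and picks one at random, so privacy forces the list to be long. For Theorems 1 and 2 the pattern comes from a change of measure (Lemma 2). For Theorem 2 the list is bounded by showing that its points impose independent conditions on polynomials of low degree (Lemma 4). The strategies are private by symmetry, which is exact for $thinPM$ (Lemma 3) and approximate for $arrPM$.

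### B. Proof of Theorem 1

**Converse.** Take a private and accurate strategy with budget $n$, and fix $\eta\in(0,1)$. By passing to subsequences, assume that $a$ is bounded or tends to infinity. Put $t_0=0$ in the first case and $t_0=\lfloor(1-\eta)a/C\rfloor$ in the second. Also put
$$r_1=\lfloor(1-\eta)b/C\rfloor,\qquad r_2=\lfloor(1-\eta)\log M/C_1\rfloor.$$
Divide $[0,1)$ into $\lceil1/\delta\rceil$ equal cells, of length between $\delta/2$ and $\delta$. Each of the following statements holds with probability $1-o(1)$.

1. *None of the first $t_0$ thresholds lies in the cell of $\theta$.* Apply Lemma 2(i) with no side information. Under $\mathbb Q$, the probability that one of them is within $\delta$ of $\theta$ is at most $2\delta t_0\le2t_0e^{-a}$.

2. *The cell of $\theta$ contains at least $r_1$ thresholds at distance more than $2\epsilon$ from $\theta$.* Apply Lemma 2(i) with $V$ the cell of $\theta$, and with the thresholds in that cell live. Consider the event that one of the first $r_1$ live thresholds is within $2\epsilon$ of $\theta$, or that there are at most $r_1$ live queries and $|\hat\theta-\theta|\le\epsilon/2$. Its $\mathbb Q$-probability is at most $8(r_1+1)e^{-b}$, so its $\mathbb P$-probability is $o(1)$. Now use accuracy and $M\to\infty$.

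3. *Each of $(\theta-2\epsilon,\theta]$ and $(\theta,\theta+2\epsilon]$ contains at least $r_2$ thresholds.* Apply Lemma 2(ii) to $x$ and $x'=x\pm2\epsilon$. The event that at most $r_2$ queries separate them and $|\hat\theta-x|\le\epsilon/2$ is an error under $x'$. Integrating over $x$ bounds its probability by $e^{r_2C_1+r_2^{2/3}}/M+2\epsilon+o(1)=o(1)$.

Thresholds are counted with multiplicity. The two intervals in statement 3 lie in the cell of $\theta$ with probability $1-O(\epsilon/\delta)$. Hence, with probability $1-o(1)$, that cell receives at least $r_1+2r_2$ queries after time $t_0$.

At most $(n-t_0)/(r_1+2r_2)$ cells have this property. The eavesdropper outputs the midpoint of a random one, so
$$\frac1L\ge(1-o(1))\frac{r_1+2r_2}{n-t_0}.$$
Letting $\eta\to0$ gives the bound on $N_{\rm whp}$.

If the mean error is at most $\epsilon/2$, Markov's inequality gives accuracy with parameters $\epsilon b$ and $M=b$. The bound just proved then yields the bound on $N_{\rm avg}$.

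**Achievability for $L\to\infty$.** This case includes (c), whose hypothesis forces $L\to\infty$. Run Algorithm 1, and let $\pi=o(1)$ be the rejection bound of Lemma 3. If the window is correct, attempt $j$ is reached with probability at most $\pi^j$ for every $x$.

*Budget.* Steps 1 and 4 use $(1+\eta)a/C+O_\eta(\mu+b+\log L)$ queries. Attempt $j$ uses
$$K_j\big((1+\eta)b_j/C+O(b_j^{3/4})+2r'\big)$$
queries, with $r'=0$ for the mean criterion. Since $K_j=KR^{-j}$ and $b_j=b+\log(2R^j)$, the attempts use at most $(1+O(\eta)+o(1))L(b/C+2r')$ in total. These are the claimed budgets, up to a factor $1+O(\eta)+o(1)$.

*Accuracy.* For the high-probability criterion, Lemma 3(iii) bounds the error probability by
$$e^{-\mu}\Big(1+\sum_{j\ge0}\pi^j+1\Big)\le\frac1M.$$
For the mean criterion, step 1 contributes at most $\epsilon/8$ to the mean error. The attempts contribute $o(\epsilon)$ by Lemma 3(iv), and step 4 contributes at most $\epsilon/4$.

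*Privacy.* Tell the eavesdropper the true window, the chosen window, and which attempt was accepted, if any. Step 1 depends on $\theta$ only through its window. If the chosen window is wrong, the same holds for all later answers. The posterior is then uniform on the true window, and the eavesdropper succeeds with probability at most $\delta/w\le1/K$.

Suppose the window is correct and attempt $j$ is accepted. The number $1/K_j$ is a multiple of $1/K_i$ for $i\le j$, so Lemma 3(i) makes the posterior of $x$ periodic with period $1/K_j$. An interval of length $\delta/w\le1/K_j$ therefore has posterior mass at most $1/K_j$. The overall success probability is at most
$$\sum_{j=0}^J\frac{\pi^j}{K_j}+\pi^{J+1}=\frac1K\Big(\sum_{j=0}^J(\pi R)^j+K_J\pi(\pi R)^J\Big)=\frac{1+o(1)}K\le\frac1L.$$

**Achievability for bounded $L$.** Take $K=L$ in step 1 and make a single attempt with no acceptance test. Repeat the sweep $O(\mu)$ times, so that it errs with probability at most $e^{-\mu}$ by (1) below. Then run $\mathrm{Search}(I_0,b+\log2,\mu)$ with every query replicated $L$ times, and output as in step 3.

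The error probability is at most $3e^{-\mu}\le1/M$. The symmetry argument of Lemma 3(i) gives privacy as above. The budget is $(1+\eta)(a+Lb)/C+O_\eta(L\log M)\le(1+\eta+o(1))N^*$.

Every sequence of parameters has a subsequence in one of the two cases. Letting $\eta\to0$ proves (b) and (c). ∎

### C. Proof of Theorem 2

We use the following observation here and for Theorem 3.

> (∗) For a private strategy, no list of at most $L-1$ cubes of side $\delta$, computed from the queries, contains $\theta$ with probability $1-1/M-o(1)$.

Indeed, the center of a random cube on the list would succeed with probability $(1-1/M-o(1))/(L-1)$. This exceeds $1/L$ because $M>L$.

**Converse.** Give each query the weight $C/\log(1/\epsilon)$. Suppose that along a sequence $\epsilon\to0$ there are private and accurate strategies whose total weight is at most some $W<m$.

Let $\mathcal U$ be the finite family of nonzero subspaces of the form $\mathcal B^\perp$ with $\mathcal B\subseteq\mathcal A$. Divide $[0,1)^d$ into cubes of side $\rho$, where $1/\rho$ is an integer. Call a cube *$\rho$-heavy* if, for every $U\in\mathcal U$, the queries that meet its closure and have normal outside $U^\perp$ have total weight at least $(1-\rho)\dim U$.

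*Step 1: for fixed $\rho$, the cube of $\theta$ is $\rho$-heavy with probability at least $1-1/M-o(1)$.* Fix $U\in\mathcal U$ of dimension $k$. Let $V$ consist of the cube of $\theta$ and the projection of $\theta$ on $U^\perp$. Declare live the queries counted above for this cube.

Given $V$, the target is uniform on a $k$-dimensional slice of its cube. Integrating over the slices gives
$$\mathbb Q(\|\hat\theta-\theta\|\le\epsilon/2)=O((\epsilon/\rho)^k).$$
Apply Lemma 2(i) with $r=\lfloor(1-\rho)k\log(1/\epsilon)/C\rfloor$. It shows that $\|\hat\theta-\theta\|\le\epsilon/2$ with at most $r$ live queries has probability $o(1)$. A union bound over $\mathcal U$ completes the step.

*Step 2: for some $\rho$, the $\rho$-heavy cubes of every weighted family of total weight at most $W$, with normals in $\mathcal A$, can be covered by $\binom{m-1}d$ cubes of side $\delta$.* Suppose not. Then for each $\rho$ some family has $\binom{m-1}d+1$ points in $\rho$-heavy cubes at pairwise distance greater than $\delta/2$.

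Discard hyperplanes that miss $[0,1]^d$, and view the family as a measure on the compact set $\mathcal A\times[-\sqrt d,\sqrt d]$. Along a subsequence $\rho\to0$, the measures converge weakly to a measure $\nu$ of mass at most $W$, and the points converge to distinct limits.

For a limit point $P$, a subspace $U\in\mathcal U$ and $\tau>0$, the portmanteau theorem for closed sets gives
$$\nu\{(v,c):v\notin U^\perp,\ |c-\langle v,P\rangle|\le\tau\}\ge\dim U.$$
This inequality persists at $\tau=0$. As $\mathcal A$ is finite, the atoms of $\nu$ passing through the limit points form a finite weighted arrangement.

Let $F\ni P$ be a flat of positive dimension. Let $\mathcal B$ be the set of vectors of $\mathcal A$ orthogonal to $F$, and take $U=\mathcal B^\perp$. Then $\dim U\ge\dim F$, so the hyperplanes through $P$ that do not contain $F$ have weight at least $\dim F$. All $\binom{m-1}d+1$ limit points are thus pinned in the sense of Lemma 4, which contradicts that lemma.

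Since $\binom{m-1}d\le L-1$, the two steps contradict (∗). This proves (a).

For coordinate queries, each coordinate hyperplane through a pinned point has weight at least 1. If $k_i$ hyperplanes in direction $i$ have weight at least 1, there are at most $\prod k_i$ pinned points, and $\sum k_i\le W$. This gives the bound in Remark 3.

**Achievability.** Step 2 of Algorithm 2 can be done by repeating the queries of a fine grid in $d$ independent directions, at a cost independent of $\epsilon$. By Lemma 1(iii), the budget is $(1+\eta)m\log(1/\epsilon)/C+O(1)$ for any $\eta>0$. The error probability is at most $\frac1{2M}+\frac d{2dM}=\frac1M$.

For privacy, suppose the learner does not stop in step 1. Given $c=(c_j)$, the queries are independent of $\theta$. It therefore suffices to consider an eavesdropper who knows $c$. We modify the law of $(\theta,c)$ twice.

First, given $(\theta,\theta',S,g_S)$, the vector $(c_j)_{j\notin S}$ is uniform on a cube of side $2\rho$. Replacing $\theta'$ by $\theta$ thus changes the law by $O(\sigma/\rho)$ in total variation. After this replacement,
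$$c=g+Az,\qquad z=\theta-A_S^{-1}g_S,\qquad\theta=A_S^{-1}c_S.$$

Second, given $(S,g)$, the point $z$ is uniform on the unit cube translated by $O(\rho)$. Making $z$ uniform on the unit cube, independently of $(S,g)$, changes the law by $O(\rho)$.

Now $S$ is independent of $c$, so $\theta$ is a uniformly chosen one of the $\binom md$ vertices $A_S^{-1}c_S$. The difference of two vertices is $A_S^{-1}g_S-A_{S'}^{-1}g_{S'}$, a nonzero linear function of $g$. Hence all vertices are more than $\delta$ apart, except with probability $O(\delta/\rho)$. The eavesdropper's success probability is at most
$$\Big(1-\frac1{2M}\Big)\Big(\frac1L+O\Big(\rho+\frac{\sigma+\delta}\rho\Big)\Big)+\delta^d.$$
This is at most $1/L$ if we choose first $\rho$, and then $\sigma$ and $\delta$, small enough. ∎

### D. Proof of Theorem 3

Put $\lambda=\log(1/\epsilon)$ and $\ell=\log(\bar p/p)$. We may assume that the budget satisfies $n=O(\lambda)$. The queries cut the unit cube into at most $(n+1)^d$ convex cells, and the learner's posterior density is constant on each.

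Call a cell *likely* if its posterior mass is at least $1/(\lambda(n+1)^d)$ and its Euclidean diameter is at most $\sqrt\epsilon$. Cells of smaller mass have total mass at most $1/\lambda$. On a convex cell of diameter $\Delta$, the uniform law projected along a diameter has density at most $d/\Delta$. So, given a cell of diameter greater than $\sqrt\epsilon$, the estimate is within $\epsilon/2$ of $\theta$ with probability $O(\sqrt\epsilon)$. Thus $\theta$ lies in a likely cell with probability at least $1-1/M-o(1)$.

Let $x$ belong to a likely cell $\Gamma$. Let $y\in[0,1)^d$ satisfy $\|y-x\|>\delta/2$, and suppose $j$ queries separate $x$ from $y$. Every other query has a constant noiseless answer on the convex hull of $\Gamma\cup\{y\}$. The posterior density on this hull is therefore at least $e^{-j\ell}$ times its value on $\Gamma$.

The hull contains at least $\delta/(10\sqrt\epsilon)$ disjoint sets $(1-t)\Gamma+ty$ with $0\le t\le1/2$, each of volume at least $2^{-d}\operatorname{vol}\Gamma$. Hence
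$$1\ge\frac{\delta}{10\sqrt\epsilon}\cdot\frac{2^{-d}e^{-j\ell}}{\lambda(n+1)^d},$$
and $j\ge\lambda/(3\ell)$ for small $\epsilon$.

Call $x$ *isolated* if at least $\lambda/(3\ell)$ queries separate it from every $y\in[0,1)^d$ with $\|y-x\|>\delta/2$. This property depends only on the queries, and $\theta$ has it with probability at least $1-1/M-o(1)$.

The sign vectors of points with respect to the queries form a class of VC dimension at most $d$. By Fact 3, a maximal set of isolated points at pairwise distance greater than $\delta/2$ has at most $e(d+1)(6e\ell n/\lambda)^d$ elements. By (∗), this number is at least $L$. Since $e(d+1)\le(2e)^d$ and $12e^2<90$, the theorem follows. ∎

## Appendix B: Preliminaries

**Fact 1 (noisy binary search [12]).** Suppose the target lies in one of $k$ consecutive intervals, and let $\mu\ge1$. Then $O_p(\log k+\mu)$ noisy threshold queries at their endpoints identify that interval with error probability at most $e^{-\mu}$.

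**Fact 2 (multiplier ideals).** Let $\mathcal D=\sum u_HH$ be a finite combination of hyperplanes of $\mathbb P^d_{\mathbb C}$ with nonnegative rational coefficients. Let $\Sigma$ be the subscheme defined by its multiplier ideal.

(i) The support of $\Sigma$ is the union of the proper intersections $F$ of these hyperplanes that satisfy $\sum_{H\supseteq F}u_H\ge\operatorname{codim}F$. See [13] and [14, Theorem 3.5].

(ii) If $k$ is an integer with $k+d+1>\sum u_H$, the restriction $H^0(\mathbb P^d,\mathcal O(k))\to H^0(\Sigma,\mathcal O_\Sigma(k))$ is surjective. This follows from Nadel's vanishing theorem [15, Theorem 9.4.8].

**Fact 3 (packing [16]).** A subset of $\{0,1\}^n$ with VC dimension at most $d$ and pairwise Hamming distances at least $j$, where $1\le j\le n$, has at most $e(d+1)(2en/j)^d$ elements.

## Appendix C: Technical Lemmas

**Proof of Lemma 1.** A median query has a fair answer when the prior is correct. The likelihood of all the answers is constant on each piece, by the piecewise-constant structure of posteriors under interval queries [17, Lemma 1]. This proves (i).

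Each median query multiplies the computed density at the target by $2\bar p$ if $Z_t=0$, and by $2p$ otherwise. After $r$ queries this density is $e^{S_r}/|I|$, where $S_r$ is a sum of $r$ bounded i.i.d. variables of mean $C$. The density is constant on the target's piece, whose mass is at most 1. So the piece has length at most $|I|e^{-S_r}$, and Hoeffding's inequality gives (ii).

For (iii), run $\mathrm{PM}(I,r,\mu+1)$ with $r=\lceil(1+\eta/2)\beta/C+c_\eta\mu\rceil$ and $c_\eta$ large. The selection step costs $O(\log r+\mu)\le\eta\beta/(2C)+O_\eta(\mu)$. ∎

**Lemma 2 (change of measure).** In each case below some queries are declared *live*. Let $\mathcal E$ be an event determined by the target, the seed, and the answers received before the $(r+1)$st live answer. If there are at most $r$ live queries, it may depend on all answers.

(i) Let $V$ be a function of $\theta$. Suppose liveness depends only on the query and on $V$, and that $V$ determines the noiseless answer to every query that is not live. Let $\mathbb Q$ be the law under which live answers are replaced by independent fair bits. Under $\mathbb Q$, the target is independent of the seed and the answers given $V$, and
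$$\mathbb P(\mathcal E)\le e^{rC+r^{2/3}}\mathbb Q(\mathcal E)+O(r^{-1/3}).$$

(ii) Fix two targets $x,x'$, and declare live the queries that separate them. If $\mathcal E$ depends only on the seed and the answers, then
$$\mathbb P_x(\mathcal E)\le e^{rC_1+r^{2/3}}\mathbb P_{x'}(\mathcal E)+O(r^{-1/3}).$$

*Proof.* The independence in (i) holds because under $\mathbb Q$ the run can be generated from $V$ alone.

In both cases only live answers contribute to the log-likelihood ratio. Under the first measure their contributions are bounded and i.i.d., with mean $C$ in (i) and $C_1$ in (ii). By Kolmogorov's maximal inequality, the first $r$ partial sums are all at most $r$ times the mean plus $r^{2/3}$, except with probability $O(r^{-1/3})$. Change measure outside this exceptional event. ∎

**Lemma 3 (one attempt).** Consider attempt $j$ of Algorithm 1 in the correct window, under the limits of Theorem 1. The following hold uniformly in $j$.

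(i) The joint law of the submitted queries and the decision is unchanged when $x$ is replaced by $x+h$. The joint law of the decision and the translated arc $I_B-x$ does not depend on $x$.

(ii) The rejection probability is at most some $\pi=o(1)$.

(iii) With confirmation, the probability of accepting with $|\hat\theta-\theta|>\epsilon/2$ is at most $e^{-\mu}$.

(iv) For the mean criterion and uniform $x$, we have $\mathbb E[|\hat\theta-\theta|;\text{accept}]=o(\epsilon)$.

*Proof.* (i) We have $g_{x+s}(q+s)=g_x(q)$. Given $U$, replacing $x$ by $x+h$ shifts the sweep data by one arc in law. It therefore shifts $I_0,\dots,I_B$ and all sampled points by $h$. The submitted batches and the decision are unchanged. Shifting $x$ and the uniform variable $U$ together proves the second assertion.

(ii) Let $E$ be the cyclic distance, counted in arcs, from $I_0$ to the arc containing $x$. Arcs at distance $i$ disagree on $i$ of the sweep thresholds. With $s$ repetitions of each threshold, the Bhattacharyya bound gives
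$$\mathbb P(E=i)\le2\big(2\sqrt{p\bar p}\big)^{si},\qquad i\ge1.\tag{1}$$
The position of $x$ within its arc is uniform and independent of $E$. By Lemma 1(i), as long as the selected intervals contain $x$, its relative position remains uniform given the answers.

Lemma 1 and Hoeffding's inequality now show that each such block loses $x$, or violates (a) or (b), with probability at most
$$e^{-\sqrt\beta}+e^{-\Omega_\eta(\beta)}+2e^{-2r^{1/3}}.$$
The sum over the $B=O(\beta)$ blocks is $o(1)$. If $x\in I_B$, condition (c) holds with probability $1-o(1)$, since $p'>p$ and $r'\to\infty$.

(iii) On acceptance, $|I_B|\le he^{-b_j}\le\epsilon/w$. The error is thus at most $\epsilon/2$ if $x\in I_B=[u,v)$. Otherwise $g_x(u)=0$ or $g_x(v)=1$, and (c) holds with probability at most $e^{-r'D(p'\|\bar p)}\le e^{-\mu}$.

(iv) With $\gamma=1-2p$,
$$D(\tfrac12\|p)=\sum_{i\ge1}\frac{\gamma^{2i}}{2i}\ge\sum_{i\ge1}\frac{\gamma^{2i}}{2i(2i-1)}=C.$$
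If a block runs on an arc containing neither $x$ nor $x+1$, its first $r$ noiseless answers are all equal. For large $\beta$ it then satisfies (b) with probability at most
$$\exp\big(-rD(\tfrac12-r^{-1/3}\|p)\big)\le e^{-\beta}.$$

Let $\xi\in[-1/2,1/2)$ represent $y-x$ modulo 1. Suppose $I_i$ is the last interval containing $x$ or $x+1$. Acceptance implies $|\xi|\le he^{-i\beta}$, and requires blocks $i+2,\dots,B$ to pass on arcs containing neither point. Each $i$ therefore contributes at most $he^{-(B-1)\beta}$ to $\mathbb E[|\xi|;\text{accept}]$.

If $I_0$ contains neither point, then $|\xi|\le(E+1)h$ and all $B$ blocks must pass. By (1), this case contributes $O(he^{-B\beta})$. Since $(B-1)\beta\ge b_j+\beta$,
$$\mathbb E[|\xi|;\text{accept}]=O(\beta e^{-\beta})\,he^{-b_j}=o(\epsilon/w).$$

Finally, by (i), $x$ is independent of $\xi$ and of the decision. Given $\xi$, the sum $x+\xi$ leaves $[0,1)$ with probability $|\xi|$. The conditional mean error of the estimate $y\bmod1$ is thus at most $2|\xi|$. Rescaling by $w$ proves (iv). ∎

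**Lemma 4 (pinned points).** Consider finitely many affine hyperplanes $H\subset\mathbb R^d$ with weights $w_H\ge0$. Call a point $P$ *pinned* if, for every flat $F\ni P$,
$$\sum_{H\ni P,\ H\not\supseteq F}w_H\ge\dim F.$$
If $m>d$ is an integer and $\sum w_H<m$, there are at most $\binom{m-1}d$ pinned points.

*Proof.* Put $k=m-1-d$. We show that every nonempty finite set $Z$ of pinned points contains a point $P$ such that some complex polynomial of degree at most $k$ vanishes on $Z\setminus\{P\}$ but not at $P$. Removing $P$ and repeating then gives $|Z|$ linearly independent polynomials. Hence $|Z|\le\binom{k+d}d=\binom{m-1}d$.

The argument adapts the method of cutting down log canonical centers from [18].

*Step 1: smallest full flats.* For weights $u$ and a flat $F$, put $u(F)=\sum_{H\supseteq F}u_H$. Call $F$ *full* if $u(F)\ge\operatorname{codim}F$. Call $P$ *regular* if $u(F)\le\operatorname{codim}F$ for all flats $F\ni P$.

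Let $F,F'$ be full flats through a regular point, and let $F\vee F'$ be their affine span. Then
$$u(F\cap F')\ge u(F)+u(F')-u(F\vee F')\ge\operatorname{codim}(F\cap F').$$
Since $\mathbb R^d$ is full, every regular point $P$ lies on a smallest full flat $F_P$.

*Step 2: reduction to one point.* We maintain weights $0\le u\le w$, a flat $F$ and a nonempty set $Z'\subseteq Z$ with two properties:

- every $P\in Z'$ is regular and has $F_P=F$;
- every $Q\in Z\setminus Z'$ lies on a full flat disjoint from $Z'$.

Start with $u=0$, $F=\mathbb R^d$ and $Z'=Z$. While $\dim F>0$, raise the weight of each $H\not\supseteq F$ linearly, so that it reaches $w_H$ at time 1. Flats containing $F$ keep their weight, and full flats stay full.

For $P\in Z'$, let $t_P$ be the first time at which $P$ lies on a full flat not containing $F$. Only finitely many linear functions of time are involved, and $t_P>0$. Also $t_P\le1$, because at time 1 the pinned point $P$ has weight at least $\operatorname{codim}F+\dim F=d$. By continuity, $P$ is still regular at time $t_P$.

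Stop at time $\max_{P\in Z'}t_P$. At least one point of $Z'$ is then regular, and every regular $P\in Z'$ has $F_P\subsetneq F$. Choose such a point with $\dim F_P$ maximal. Put $F'=F_P$, and let $Z''$ be the set of regular $Q\in Z'$ with $F_Q=F'$.

Consider $Q\in Z'\setminus Z''$. If $Q$ is regular, then $F_Q$ does not contain $F'$ by maximality, so $F_Q$ misses $Z''$. If $Q$ is not regular, it lies on a flat whose weight exceeds its codimension, and such a flat contains no regular point. So $(u,F',Z'')$ again has both properties.

After at most $d$ rounds we obtain a regular $P\in Z$ with $F_P=\{P\}$. Every other $Q\in Z$ lies on a full flat $G_Q$ that misses $P$.

*Step 3: perturbation.* For each $Q\ne P$ choose a hyperplane $H_Q\supseteq G_Q$ that misses $P$. Choose a hyperplane $H_P\ni P$ containing no positive-dimensional intersection of the original hyperplanes. For small $s>0$, let
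$$\mathcal D=(1-s)\sum_Hu_HH+2ds\sum_{Q\in Z}H_Q.$$
Its total weight is less than $m$. Each $G_Q$ has weight strictly greater than its codimension, and so does $\{P\}$.

Let $F\ni P$ be a flat with $0<\dim F<d$. If $F\not\subseteq H_P$, its weight is at most $(1-s)\operatorname{codim}F$. If $F\subseteq H_P$, the original hyperplanes containing $F$ intersect in a strictly larger flat. Regularity then bounds the weight of $F$ by $\operatorname{codim}F-1+2ds$. In both cases the weight is strictly less than $\operatorname{codim}F$. All these inequalities are strict, so we may take the coefficients rational.

*Step 4: vanishing.* Regard $\mathcal D$ as a divisor on $\mathbb P^d_{\mathbb C}$. Intersections of its hyperplanes through $P$ are complexifications of real flats. By Fact 2(i), $\Sigma$ contains $Z$ and has $P$ as an isolated point.

There is therefore a section of $\mathcal O_\Sigma(k)$ that is nonzero at $P$ and zero on the rest of $\Sigma$. Since $k+d+1=m$ exceeds the total weight of $\mathcal D$, Fact 2(ii) extends this section to a form of degree $k$. Dehomogenizing gives the required polynomial. ∎
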